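\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
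\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{intro}{Theorem}

\title[Periods of arbitrary hyperplane arrangements]{Periods of arbitrary hyperplane arrangements and multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the periods of an arbitrary hyperplane arrangement over a subfield of $\CC$ through values of multiple polylogarithms at an explicit finite set of cross-ratios. For supersolvable arrangements, and for all arrangements of dimension at most two, the cross-ratios of the one-dimensional minors suffice. This extends a theorem of Tosi on arrangements with enough modular elements. In every dimension at least three we give an arrangement for which these minors do not suffice. Over number fields the results hold for mixed Tate motives.
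\end{abstract}

\maketitle

\noindent
{\small 2020 \textit{Mathematics Subject Classification.}\\
Primary 11G55, 14N20, 32G20. Secondary 11M32, 14C30, 32S22.}

\tableofcontents

\section*{Introduction}

Goncharov and Manin \cite{GM04} realized multiple zeta values as periods of the moduli spaces $\overline{\mathfrak M}_{0,n}$, and Brown \cite{Bro09a} proved that these numbers and $2\pi i$ account for all periods of these spaces. Since $\overline{\mathfrak M}_{0,n}$ compactifies the complement of the braid arrangement, one may ask for a similar description for other arrangements. Tosi \cite{Tos26} has given one for arrangements \emph{with enough modular elements}, a proper subclass of the supersolvable ones. For these, the integral of an algebraic form of top degree over an admissible relative cycle is a polynomial in logarithms and in values of multiple polylogarithms. The arguments of the latter depend only on the one-dimensional \emph{minors} of the arrangement, where a minor is an arrangement obtained by restrictions and quotients along flats.

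Here we treat all arrangements. Let $\A$ be an essential arrangement in $\PP^l$ over a field $k\subseteq\CC$, and let $\overline Y$ be any De Concini--Procesi compactification of its complement \cite{DP95a}. Given unions $A,B$ of boundary divisors, put
\[
M^n(A,B)=H^n(\overline Y\setminus A,\;B\setminus(A\cap B)).
\]
Its periods are the pairings of algebraic de Rham classes over $k$ with rational homology classes.

Two hyperplanes of a minor span a \emph{pencil}. Projecting the vertices of the minor from the base locus of the pencil gives a finite configuration of points in $\PP^1$. For a family $\sC$ of configurations, we write $\cZ_p(\sC)$ for the $\Q$-span of the products, of total weight $p$, of $2\pi i$ and of iterated integrals on the corresponding punctured lines. These are polynomials in $2\pi i$ and in values of multiple polylogarithms at cross-ratios of the configurations.

\begin{intro}[see Theorem~\ref{thm:periods}]\label{intro:all}
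Let $\A$ be arbitrary. Choose one pencil in each minor of positive dimension, and let $\sC$ be the resulting family of configurations. Then every period of $M^n(A,B)$ lies in
\[
\sum_{p\le\min(n,l)}k\cdot\cZ_p(\sC).
\]
If $k$ is a number field, the mixed Tate motive $M^n(A,B)$ belongs to the Tannakian category generated by $\Q(1)$ and the motivic fundamental groupoids of the curves $\PP^1\setminus\Sigma$ for $\Sigma\in\sC$.
\end{intro}

The homology class need not be admissible, and no logarithms depending on it are needed. In many cases the pencils can be replaced by the configurations that occur in Tosi's theorem.

\begin{intro}[see Theorem~\ref{thm:periods}]\label{intro:minors}
Theorem~\ref{intro:all} holds with $\sC$ the family of one-dimensional minors of $\A$ in each of the following cases:
\begin{enumerate}
\item $\A$ is supersolvable;
\item more generally, every irreducible minor of dimension at least two has a modular flat of rank two or a Koszul Orlik--Solomon algebra;
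\item $\A$ is arbitrary and $\min(n,l)\le2$.
\end{enumerate}
\end{intro}

One would like to know whether the one-dimensional minors always suffice, that is, whether Tosi's theorem is true with its hypothesis simply deleted. It is not, and the bound in (3) is sharp.

\begin{intro}[see Theorem~\ref{thm:generic}]\label{intro:generic}
For every $l\ge3$ there is an arrangement of $2l+2$ hyperplanes in $\PP^l$, defined over a finitely generated field $k\subseteq\R$, with the following property. The integral of a logarithmic form over a simplex bounded by the arrangement is transcendental over the field generated by $k$, the logarithms of all elements of $k^\times$ and all iterated integrals on the one-dimensional minors. The corresponding motivic statement already fails over $\Q$.
\end{intro}

We do not characterize the arrangements for which the minors suffice: the conditions of Theorem~\ref{intro:minors} are only shown to be sufficient.

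The point of these results is the set of arguments. If all elements of a number field are allowed as arguments, multiple polylogarithms give all mixed Tate periods over that field, by a recent theorem of Kupers, Rudenko and Sierra \cite{KRS26}. That theorem does not specify the arguments needed for a given motive. Integrals with linear denominators can also be evaluated one variable at a time \cite{Bro09b,Pan15}, and the arguments then come from repeated elimination. For pairs of simplices, the periods are Aomoto's polylogarithms \cite{Aom82}. They were reduced to classical polylogarithms in weight two in \cite{BGSV90}, and in weight three by Goncharov \cite{Gon00}, whose formula uses the triple ratio. Theorem~\ref{intro:generic} confirms that some such new argument is unavoidable. For generic pairs of simplices in any dimension, Charlton, Gangl and Radchenko \cite{CGR19} gave a formula in iterated integrals at the level of symbols; see also \cite{CRR25}. Their $\rho$-coordinates are the points of our pencils. The groups $M^n(A,B)$ for general arrangements were studied by Dupont \cite{Dup17}.

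Brown and Tosi apply Stokes' theorem after removing the poles of a primitive by means of retractions onto the boundary divisors. We work with sheaves instead. The difficulty is that the category generated by finitely many punctured lines need not be closed under extensions, so long exact sequences alone are not enough. We use Beilinson's logarithmic sheaves \cite{Bei87} to concentrate the cohomology of every stratum in a single degree. In the spirit of Nori's cellular complexes \cite{Nor02}, this makes $M^n(A,B)$ a subquotient of a \emph{direct sum} of groups attached to strata. Each such group is computed either by Brown's method of primitives or by integrating along the fibers of a pencil, as Terasoma \cite{Ter02} did for Selberg integrals. The constants of integration come from a fiber inside the boundary, and are known by induction.

The first part of the paper introduces pencils, base points and logarithmic sheaves. The second part proves Theorems~\ref{intro:all} and~\ref{intro:minors}, extends them to polylogarithmic integrands, and ends with the proof of Theorem~\ref{intro:generic}.

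\section{Hyperplane arrangements and unipotent sheaves}

In the first section we attach configurations of points to an arrangement. In the second we recall the Hodge theory that we need. The last two sections construct a class of sheaves on the compactification and establish their vanishing properties.

\subsection{Minors and pencils}

We follow the conventions of \cite{Tos26}. Let $V$ be a $k$-vector space of dimension $l+1$. An \emph{arrangement of dimension $l$} is a finite set $\A$ of lines that span $V^*$. Its \emph{flats} are the sums of these lines, and the \emph{rank} of a flat is its dimension as a vector space. A flat is \emph{modular} if its intersection with every flat is a flat. The complement of the corresponding hyperplanes in $\PP(V)$ is denoted by $Y(\A)$.

Given flats $X\subsetneq X'$, the non-zero images in $X'/X$ of the lines contained in $X'$ form an arrangement, called a \emph{minor} of $\A$. A \emph{configuration} is a finite set of at least two $k$-points of a projective line. Thus one-dimensional minors are configurations.

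\begin{definition}
A \emph{pencil} in a minor $\N$ is a flat $\Pi$ of rank two. The configuration $\Sigma(\N,\Pi)$ consists of the lines in $\Pi$ of the form $X\cap\Pi$, with $X$ a flat of $\N$.
\end{definition}

Let $d=\dim\N$, let $y,y'$ be equations of two hyperplanes of $\N$ that span $\Pi$, and put $t=y/y'$. We identify the line $\langle y-cy'\rangle$ with the point $t=c$. Every flat is an intersection of flats of corank one. Hence $\Sigma(\N,\Pi)$ is the set of ratios
\begin{equation}\label{eq:ratios}
\frac{\det(y,y_1,\dots,y_d)}{\det(y',y_1,\dots,y_d)}\in k\cup\{\infty\},
\end{equation}
where the $y_i$ are equations of hyperplanes of $\N$ and the two determinants are not both zero. It contains $0$ and $\infty$. If $\Pi$ is modular, it is the one-dimensional minor formed by the lines of $\N$ in $\Pi$.

A coordinate $z$ on $\PP^1$ is \emph{standard} for a configuration $\Sigma$ if it takes the values $0,1,\infty$ on $\Sigma$. The tangent vector $\partial/\partial z$ at $z=0$ is then a \emph{standard base point} of $\PP^1\setminus\Sigma$.

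\begin{definition}
Let $\sC$ be a finite family of configurations. For $\Sigma\in\sC$, consider the regularized iterated integrals of words in the forms $d\log z$, with $z$ standard, along paths in $\PP^1(\CC)\setminus\Sigma$ between standard base points. The weight of such an integral is the length of the word, and $2\pi i$ has weight one. We let $\cZ_p(\sC)$ be the $\Q$-span of the products of these numbers of total weight $p$.
\end{definition}

By path composition and shuffle regularization \cite[\S2]{Gon01}, these integrals are polynomials in $2\pi i$ and in branches of
\[
\mathrm{Li}_{n_1,\dots,n_r}\Bigl(\frac{a_2}{a_1},\dots,\frac{a_r}{a_{r-1}},\frac1{a_r}\Bigr),
\]
where the $a_i\ne0,\infty$ are points of $\Sigma$ in a standard coordinate. Each argument is $1$ or a cross-ratio of $\Sigma$.

We also need to measure the failure of polylogarithmic forms to have primitives. Let $S$ be a product of complements of arrangements. Write $H^\bullet(S)$ for its rational cohomology, which is generated in degree one. Let $\Br_b(S)\subseteq H^1(S)^{\otimes b}$ be the space of tensors killed by the cup product of any two adjacent factors. Moving the first letter defines a differential
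\begin{equation}\label{eq:bar}
H^a(S)\otimes\Br_b(S)\longrightarrow H^{a+1}(S)\otimes\Br_{b-1}(S),
\end{equation}
which preserves the \emph{total degree} $a+b$. For a minor $\N$ of dimension $d\ge1$, let $Q(\N)$ be the cohomology of this complex for $S=Y(\N)$ at $a=d$.

\begin{lemma}\label{lem:Q}
The space $Q(\N)$ vanishes in total degrees at most $d$. It vanishes altogether if $d=1$, if the Orlik--Solomon algebra of $\N$ is Koszul, or if $\N$ is reducible.
\end{lemma}

\begin{proof}
The first claim says that $H^{d-1}\otimes H^1\to H^d$ is onto. The Orlik--Solomon algebra is $H^\bullet(Y(\N))$ tensored with an exterior algebra on one generator. If it is Koszul, as it is for $d=1$, then \eqref{eq:bar} is the Koszul complex of a Koszul algebra and is exact in positive total degree. If $\N$ is reducible, then $Y(\N)$ has a factor $\Gm$, and the K\"unneth formula applies.
\end{proof}

\subsection{Unipotent sheaves}

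We use Saito's mixed sheaves over $k$ \cite[Example 1.8(ii)]{Sai06}. These are mixed Hodge modules whose underlying bifiltered $\mathcal D$-module is defined over $k$. When $k$ is a number field, we keep one Hodge module for each complex embedding, as in \cite[Example 1.8(v)]{Sai06} but without the \'etale part. The bounded derived categories carry the six operations, compatibly with the conservative forgetful functor to complexes of $\Q$-sheaves. Exactness and vanishing can therefore be checked topologically.

By a \emph{sheaf} we mean an object whose underlying complex is concentrated in degree zero. Sheaves form the heart of the classical t-structure \cite[4.6]{Sai90}, and $j_*$ denotes the underived direct image. A sheaf on a smooth connected variety is \emph{unipotent} if it is an iterated extension of constant sheaves $\Q(-p)$ with $p\ge0$. This class is stable under kernels, cokernels, extensions and tensor products. Over a point, the iterated extensions of all the $\Q(-p)$ form a Tannakian category $\HT(k)$. Its objects with no negative weights are called \emph{effective}.

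We also use inductive limits of sheaves that are locally constant on the strata of a fixed stratification. Cohomology and direct images commute with such limits.

Let $S$ be a product of complements of arrangements, of dimension $d$, and let $j\colon S\to\overline S$ be a normal crossings compactification. A rational point at which $d$ boundary divisors meet, together with local equations $u_i$ for them, defines a tangential base point $s$. We use the following standard facts; see \cite{HZ87}, \cite[\S\S13, 15]{Del89} and \cite[\S4]{DG05} for the first three.
\begin{enumerate}
\item[(U1)] Taking the limit $\cL\mapsto\cL_s$ is an exact tensor functor from unipotent sheaves to $\HT(k)$. On the stratum cut out by some of the $u_i$, the sheaf $j_*\cL$ is unipotent. Its limit at $s$ is the subobject of $\cL_s$ fixed by the corresponding local monodromies.
\item[(U2)] The pro-unipotent torsors of paths $\pi(S;s,s')$ have effective coordinate rings in $\mathrm{Ind}\,\HT(k)$. This structure is respected by composition of paths, by the local monodromies $\Q(1)\to\pi(S;s,s)$, by morphisms of varieties, and by the passage from the punctured normal bundle of a boundary stratum to $S$.
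\item[(U3)] There is an ind-unipotent sheaf $\cP_s$ with limits $\mathcal O(\pi(S;s,s'))$ and with constant graded pieces $\gr^W_{2b}\cP_s=\Br_b(S)$. Parallel transport embeds every unipotent sheaf $\cL$ in $\cL_s\otimes\cP_s$.
\item[(U4)] On a smooth affine variety of dimension $d$, the groups $H^i_c$ of a local system vanish for $i<d$. Hence $H^d_c$ is left exact on ind-unipotent sheaves.
\end{enumerate}
As $H^a(S)$ is pure of weight $2a$, the spectral sequence of the weight filtration of $\cP_s$ degenerates after its first differential. Consequently
\begin{equation}\label{eq:HP}
\gr^W H^\bullet(S,\cP_s)\ \text{ is the cohomology of \eqref{eq:bar}},
\end{equation}
the weight being twice the total degree.

From now until Section~\ref{sec:generic}, fix $\A$ and a finite family $\sC$ of configurations containing its one-dimensional minors.

\begin{definition}
We let $\cT\subseteq\HT(k)$ be the Tannakian subcategory generated by $\Q(1)$ and the torsors of paths between standard base points of $\PP^1\setminus\Sigma$, for $\Sigma\in\sC$.
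\end{definition}

Thus $\cT$ is stable under sums, tensor products, duals and subquotients. An ind-object is said to lie in $\cT$ if all its finite-dimensional subobjects do.

For a unit $f$, let $K(f)$ be the Kummer extension of $\Q(-1)$ by $\Q$ with period $\log f$. Put
\[
\Gamma=\{\lambda\in k^\times\mid K(\lambda)\in\cT\}.
\]
This is a group containing $-1$. The paths from a tangent vector $v$ to $\lambda v$ inside the punctured tangent line form the Kummer torsor of $\lambda$. Every cross-ratio of a member of $\sC$ is the quotient of two standard base points at the same puncture, so it lies in $\Gamma$.

\begin{remark}\label{rem:curves}
Composing with Kummer torsors shows that, for $\Sigma\in\sC$, the torsors of paths between $\Gamma$-multiples of standard base points lie in $\cT$. On $\Gm$ with coordinate $t$, the same holds for the base points given by the coordinates $\lambda t^{\pm1}$ with $\lambda\in\Gamma$.
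\end{remark}

\subsection{Strata and corners}

We first scale the equations of the hyperplanes so that no unwanted logarithms occur. The following lemma is known in matroid theory; compare \cite{PZ10}.

\begin{lemma}\label{lem:scale}
There are generators $y_H$ of the lines $H\in\A$ with the following property. Whenever one of them is written in a basis made of others, the non-zero coefficients lie in $\Gamma$.
\end{lemma}

\begin{proof}
Start with any generators and a basis among them. Let $(c_{bh})$ be the matrix expressing the remaining generators in this basis. Form the bipartite graph with an edge $bh$ for each non-zero entry. Exchanging $b$ and $h$ replaces the entry $c_{b'h'}$, for $b'\ne b$ and $h'\ne h$, by
\begin{equation}\label{eq:pivot}
c_{b'h'}-c_{b'h}c_{bh'}/c_{bh}.
\end{equation}
The other new entries are, up to sign, monomials in the old ones.

The alternating product of the entries along a cycle does not depend on the scaling. For a cycle of length four, it is $1$ or a cross-ratio of the minor obtained by dividing by the basis vectors outside the cycle. For a longer chordless cycle, an exchange along one edge gives a shorter chordless cycle with the same product up to sign. By induction on the length, and by splitting cycles along chords, all these products lie in $\Gamma$.

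Now scale so that the entries on a spanning forest equal $1$. Then all non-zero entries lie in $\Gamma$. This property survives an exchange. Indeed, if both terms of \eqref{eq:pivot} are non-zero, their difference is $c_{b'h'}(1-r)$, where $r$ is $1$ or a cross-ratio; in the second case $1-r$ is a cross-ratio too. Any two bases are connected by exchanges.
\end{proof}

We fix such generators and call them, as well as their non-zero images in minors, the \emph{forms}. The property in the lemma passes to minors. In particular, the ratios \eqref{eq:ratios} built from forms lie in $\Gamma\cup\{0,\infty\}$.

Put $Y=Y(\A)$, and let $\widetilde Y$ be its compactification for the maximal building set. We recall its geometry from \cite{DP95a}. The boundary has normal crossings, with one component for each proper non-zero flat. The locally closed strata correspond to chains of such flats. The stratum $S$ of a chain is the product of the complements of the successive minors, and its closure $\overline S$ is the product of their maximal compactifications. We write $j_S$ for the inclusion of $S$.

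A zero-dimensional stratum, or \emph{corner}, is given by a complete flag of flats $0=X_0\subset\dots\subset X_{l+1}=V^*$. Choose forms $y_i\in X_i\setminus X_{i-1}$. The functions $u_i=y_i/y_{i+1}$ are local equations of the boundary at the corner. They make it a tangential base point of every stratum whose closure contains it, and we then call it a corner of that stratum. A form in $X_m\setminus X_{m-1}$ can be written as
\[
\sum_{i\le m}c_iy_i=y_m(c_m+c_{m-1}u_{m-1}+\cdots),\qquad c_m\in\Gamma.
\]
Hence a quotient of two forms is a monomial in the $u_i$ times a unit whose value at the corner lies in $\Gamma$. We call this value its \emph{leading coefficient}. The same holds on every stratum.

\begin{definition}
A sheaf on a locally closed union of strata is \emph{good} if its restriction to each stratum is unipotent, with limits in $\cT$ at all corners of that stratum.
\end{definition}

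Good sheaves are stable under sums, tensor products, kernels, cokernels, restriction and extension by zero. By (U1), if $\cL$ is good on $S$, then $j_{S*}\cL$ is good.

The next lemma adapts the decomposition of associators in \cite{DP95b} and \cite[\S2.3]{Tos26}.

\begin{lemma}\label{lem:paths}
For every stratum $S$ and every corner $s$ of $S$, the sheaf $\cP_s$ is an inductive limit of good sheaves.
\end{lemma}

\begin{proof}
Let $\mathfrak K$ be the kernel of the map from the Betti Tannaka group of $\HT(k)$ to that of $\cT$. We must show that $\mathfrak K$ acts trivially on $\pi(S;s,s')$ for all corners $s'$.

We first find one fixed path from $s$ to $s'$. Two maximal chains in a geometric lattice are connected by steps that change one flat at a time. So we may assume that $s,s'$ are corners of a one-dimensional stratum $C\subseteq\overline S$. This curve is the complement of a one-dimensional minor, and $\pi(C;s,s')$ lies in $\cT$ by Lemma~\ref{lem:scale} and Remark~\ref{rem:curves}. The coordinates $u_i$ at $s$ that vanish on $C$ but not on $S$ identify the punctured normal bundle of $C$ in $\overline S$ with $C\times\Gm^r$. Its torsor of paths from $s$ to $s'$ is the product of $\pi(C;s,s')$ and the Kummer torsors of the leading coefficients of these $u_i$ at $s'$. It is therefore fixed pointwise, and so is its image in $\pi(S;s,s')$.

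Every boundary divisor of $\overline S$ contains a corner, and the local monodromy there is fixed by $\mathfrak K$. Transport these loops to $s$ along fixed paths. They span $H_1(S,\Q)$, so they generate the pro-unipotent group $\pi(S;s,s)$. Thus this group is fixed pointwise, and hence so is every $\pi(S;s,s')$.
\end{proof}

\subsection{Logarithmic sheaves}

For units $f_1,\dots,f_r$ on a smooth variety, put
\[
\Log(f_1,\dots,f_r)=\varinjlim_m\ \bigotimes_i\Sym^mK(f_i).
\]
This sheaf contains $\Q$. Its underlying local system is the algebra of polynomials in symbols $\log f_i/2\pi i$, on which loops act by translation. In one variable, the monodromy minus the identity is surjective with kernel $\Q$. Hence $\Log(t)$ has cohomology $\Q$ on a punctured disc, in degree zero only, and $H^i_c(\Gm,\Log(t))=0$ for $i\ne1$.

The following is a unipotent form of the abelian duality property of arrangements; compare \cite{DS18}.

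\begin{lemma}\label{lem:vanishing}
Let $S$ be the complement of finitely many hyperplanes in $\mathbb A^d$. Let $f_1,\dots,f_r$ be affine functions without zeros on $S$ whose differentials span the cotangent space. For every ind-unipotent sheaf $\cL$,
\[
H^i_c(S,\cL\otimes\Log(f_1,\dots,f_r))=0\qquad\text{for }i\ne d.
\]
\end{lemma}

\begin{proof}
By (U4) only $i>d$ needs proof, and we use induction on $d$. We may suppose that $f_1,\dots,f_d$ are coordinates. Absorbing the other factors into $\cL$ and filtering it, we reduce to $r=d$ and $\cL=\Q$. Then $S$ is open in $T=\Gm^d$, and the claim holds on $T$ by the K\"unneth formula. The closed set $T\setminus S$ is stratified by complements of hyperplanes in affine spaces of smaller dimension. By induction, its compactly supported cohomology with coefficients in $\Log(f_1,\dots,f_d)$ vanishes in degrees at least $d$. The localization sequence gives the claim.
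\end{proof}

On a stratum $S$, choose a hyperplane at infinity in each factor. Divide a form of each other hyperplane by the form at infinity of its factor. This gives affine functions $f_i$ as in Lemma~\ref{lem:vanishing}, which form a basis of $\mathcal O(S)^\times/k^\times$. We put $\Log_S=\Log(f_1,\dots,f_r)$. The limit of $K(f_i)$ at a corner is the Kummer extension of the leading coefficient, so $\Log_S$ is an inductive limit of good sheaves.

\begin{lemma}\label{lem:acyclic}
Let $\cL$ be ind-unipotent on a stratum $S$.
\begin{enumerate}
\item $R^qj_{S*}(\cL\otimes\Log_S)=0$ for $q>0$.
\item For every stratum $S'$, we have $H^i_c(S',j_{S*}(\cL\otimes\Log_S))=0$ for $i\ne\dim S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are topological. Suppose first that $\cL=\Q$, and let $S'\subseteq\overline S$. The local system $\Log_S$ consists of the polynomial functions on $H_1(S,\Q)$, so it may be computed from any basis of the units modulo constants.

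A quotient of two forms of a factor of $S'$ lifts to a quotient of two forms on $S$ with no zero or pole along the divisors containing $S'$. We can therefore choose a basis with three parts: the coordinates $u_i$ that cut out $S'$ in $\overline S$, lifts of a basis of the units of $S'$, and units that restrict to non-zero constants on $S'$. The logarithmic sheaves of the last two parts extend across $S'$ as local systems. The derived direct image of that of the first part is $\Q$ along $S'$. Hence $(Rj_{S*}\Log_S)|_{S'}$ is a direct sum of copies of $\Log_{S'}$ in degree zero. With Lemma~\ref{lem:vanishing}, this proves both claims for $\cL=\Q$.

Claim (1) follows in general by filtering $\cL$. It shows that $\cL\mapsto j_{S*}(\cL\otimes\Log_S)$ is exact, so (2) follows in the same way.
\end{proof}

\section{Periods of hyperplane arrangements}

In the first two sections we show that the cohomology of good sheaves lies in $\cT$. The third section deduces the statements on periods and motives, and the fourth treats polylogarithmic integrands. The last section is independent of the others and contains the counterexamples.

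\subsection{Reduction to the strata}

Fix $w\in\{1,2,\dots,\infty\}$. Let $\cT_w$ be the class of objects or ind-objects $M$ such that $W_{2w}M$ lies in $\cT$, with $\cT_\infty=\cT$. It is stable under sums and subquotients, and under tensor products with effective objects of $\cT$. For a stratum $S$, consider the property
\[
(\ast_S)\qquad H_c^{\dim S}(S,\cL)\in\cT_w\ \text{ for every good sheaf $\cL$ on $S$.}
\]

\begin{proposition}\label{prop:reduction}
Let $\Omega\subseteq\widetilde Y$ be a locally closed union of strata. Suppose that $(\ast_S)$ holds for every stratum in the closure $\overline\Omega$. Then $H^n(\Omega,\F)\in\cT_w$ for all $n$ and all good sheaves $\F$ on $\Omega$.
\end{proposition}

\begin{proof}
Let $\F^0$ be the extension of $\F$ by zero to $\overline\Omega$. Define recursively
\[
\cI^p=\bigoplus_{S\subseteq\Omega}j_{S*}(\F^p|_S\otimes\Log_S),\qquad
\F^{p+1}=\mathrm{coker}(\F^p\to\cI^p).
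\]
Replacing each $\Log_S$ by its $m$-th term exhibits $\cI^\bullet$ as an inductive limit of complexes of good sheaves. Only the terms with $p\le n+1$ matter below.

The maps $\F^p\to\cI^p$ are injective over $\Omega$, so $\cI^\bullet|_\Omega$ resolves $\F$. By Lemma~\ref{lem:acyclic}(1), each summand of $\cI^p$ is a derived direct image from a stratum in $\Omega$. It therefore has the same cohomology on $\overline\Omega$ as on $\Omega$, and
\[
H^n(\Omega,\F)\cong H^n(\overline\Omega,\cI^\bullet).
\]

Let $F^r\cI^p\subseteq\cI^p$ be the extension by zero from the open union of the strata of dimension at least $r-p$. The differential sends $F^r\cI^p$ into $F^{r+1}\cI^{p+1}$. Thus $F$ is a filtration by subcomplexes whose graded pieces have zero differential:
\[
\gr_F^r\cI^\bullet=\bigoplus_{p+\dim S=r}j_{S!}(\cI^p|_S)[-p].
\]
By Lemma~\ref{lem:acyclic}(2), the cohomology of this piece on the compact space $\overline\Omega$ is concentrated in degree $r$. The spectral sequence of the filtration then shows that $H^n(\Omega,\F)$ is a subquotient of
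\[
\bigoplus_{p+\dim S=n}H_c^{\dim S}(S,\cI^p|_S),
\]
which lies in $\cT_w$ by hypothesis.
\end{proof}

\subsection{Cohomology of good sheaves}

\begin{theorem}\label{thm:sheaves}
Suppose that every minor $\N$ of $\A$ of dimension at least two satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $Q(\N)$ vanishes in total degrees at most $w$;
\item[(b)] $\Sigma(\N,\Pi)\in\sC$ for some pencil $\Pi$ in $\N$.
\end{enumerate}
Then $H^n(\Omega,\F)\in\cT_w$ for all $n$, all locally closed unions of strata $\Omega\subseteq\widetilde Y$ and all good sheaves $\F$ on $\Omega$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduction}, it suffices to prove $(\ast_S)$ for all $S$. We use induction on $d=\dim S$; for $d=0$ this is the definition of a good sheaf. Let $d\ge1$ and let $\cL$ be good on $S$. By induction and Proposition~\ref{prop:reduction},
\begin{equation}\label{eq:induction}
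H^n(D,\F)\in\cT_w
\end{equation}
for every closed union of strata $D\subseteq\overline S\setminus S$ and every inductive limit $\F$ of good sheaves on $D$.

Choose a factor $Y(\N)$ of $S$ of positive dimension. The minor $\N$ satisfies (a) or (b), since (a) is automatic in dimension one.

\smallskip\noindent
\emph{Case (a).} Fix a corner $s$ of $S$ and put $\cL'=\cL\otimes\cP_s\otimes\Log_S$. By Lemma~\ref{lem:paths}, this is a limit of good sheaves. By (U4), $H^d_c(S,\cL)$ embeds in $H^d_c(S,\cL')$. Lemma~\ref{lem:acyclic}(1) gives an exact sequence
\[
H^{d-1}(\overline S\setminus S,\,j_{S*}\cL')\longrightarrow H^d_c(S,\cL')\longrightarrow H^d(S,\cL').
\]
By \eqref{eq:HP} and the K\"unneth formula in top degree, $W_{2w}H^d(S,\cP_s)=0$. The sheaf $\cL'$ is a limit of iterated extensions of the $\cP_s(-p)$ with $p\ge0$, so $W_{2w}H^d(S,\cL')=0$ as well. The first arrow is thus onto in weights at most $2w$, and \eqref{eq:induction} proves $(\ast_S)$.

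\smallskip\noindent
\emph{Case (b).} Let $t=y/y'$ for two forms spanning $\Pi$. Put
\[
\Sigma=\Sigma(\N,\Pi),\qquad C=\PP^1\setminus\Sigma,\qquad U=S\cap t^{-1}(C),
\]
and let $j\colon C\to\PP^1$ be the inclusion. We proceed in four steps.

\smallskip\noindent
\emph{Step 1: removing the special fibers.} The set $S\setminus U$ is a disjoint union of hyperplane sections $\{y=cy'\}$ of $S$. Lemma~\ref{lem:vanishing}, in dimension $d-1$, gives $H^d_c(S\setminus U,\cL\otimes\Log_S)=0$. Together with (U4), this yields
\[
H^d_c(S,\cL)\hookrightarrow H^d_c(S,\cL\otimes\Log_S)\twoheadleftarrow H^d_c(U,\cL\otimes\Log_S).
\]
So it suffices to prove that $H^d_c(U,\cL)\in\cT_w$ for every good sheaf $\cL$ on $S$.

\smallskip\noindent
\emph{Step 2: the direct image.} We claim that the sheaves $R^it_!\cL$ are unipotent on $C$. By filtering $\cL$ and using the K\"unneth formula, we may assume $\cL=\Q$ and $S=Y(\N)$. For a flat $X$ of $\N$, consider the part of the projective subspace cut out by $X$ on which $t$ is defined and takes values in $C$. If $X\cap\Pi\ne0$, this part is empty, by the definition of $\Sigma$. If $X\cap\Pi=0$, it is isomorphic over $C$ to the product of $C$ and an affine space. The claim follows from the localization sequences, by descending induction on $X$.

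The fibers of $t$ are smooth and affine of dimension $d-1$. By (U4), $R^it_!\cL=0$ for $i<d-1$, and the functor
\[
\cV(\cL)=(R^{d-1}t_!\cL)|_C
\]
is left exact. As $H^0_c(C,-)$ vanishes on local systems, the Leray spectral sequence gives
\begin{equation}\label{eq:leray}
H^d_c(U,\cL)=H^1_c(C,\cV(\cL)).
\end{equation}

\smallskip\noindent
\emph{Step 3: the limit at $t=0$.} Since $\Pi$ is a flat and the building set is maximal, $t$ extends to a morphism $\bar t\colon\overline S\to\PP^1$. Since $t$ is a unit on $S$, the fiber $D=\bar t^{-1}(0)$ is a union of boundary divisors. Consider the inclusions
\[
S\xrightarrow{\ b\ }\overline S\setminus D\xrightarrow{\ a\ }\overline S,
\]
and put $\cL'=\cL\otimes\Log_S$. By proper base change, the stalk at $0$ of $Rj_*\bigl((Rt_!\cL')|_C\bigr)$ is $R\Gamma(D,Ra_*b_!\cL')$. In the lowest degree $d-1$, this gives
\[
(j_*\cV(\cL))_0\hookrightarrow(j_*\cV(\cL'))_0=H^{d-1}(D,Ra_*b_!\cL').
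\]

At a point of $D$ that lies on a boundary divisor not contained in $D$, the stalk of $Ra_*b_!\cL'$ is zero. For constant coefficients this follows from the local product structure, and the general case follows by filtering. At the other points of $D$, this complex agrees with $Rj_{S*}\cL'=j_{S*}\cL'$. Its restriction to $D$ is therefore a single sheaf, which is a limit of good sheaves. By \eqref{eq:induction}, we obtain $(j_*\cV(\cL))_0\in\cT_w$ for every good $\cL$.

Apply this to $\cL\otimes\Log(t)$, which is again a limit of good sheaves. Let $v$ be the base point $\partial/\partial t$ at $0$. By the projection formula and (U1), the monodromy invariants of $\cV(\cL)_v\otimes\Log(t)_v$ lie in $\cT_w$. Now $\Log(t)_v=\bigoplus_{m\ge0}\Q(-m)$, and projection to the summand $m=0$ maps these invariants isomorphically onto $\cV(\cL)_v$. Hence $\cV(\cL)_v\in\cT_w$.

\smallskip\noindent
\emph{Step 4: integration over $C$.} Consider the sheaf $\cP_v$ on $C$. By (U3) and (U4),
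\[
H^1_c(C,\cV(\cL))\hookrightarrow\cV(\cL)_v\otimes H^1_c(C,\cP_v).
\]
We have $H^1(C,\cP_v)=0$ by \eqref{eq:HP}, so $H^1_c(C,\cP_v)$ is a quotient of $\bigoplus_{c\in\Sigma}(j_*\cP_v)_c$. Each summand is a subobject of $\mathcal O(\pi(C;v,v_c))$, for any tangent vector $v_c\ne0$ at $c$. The values of $t$ on $\Sigma\setminus\{0,\infty\}$ lie in $\Gamma$, so Remark~\ref{rem:curves} applies to $v$ and a suitable $v_c$. Thus $H^1_c(C,\cP_v)$ is effective and lies in $\cT$. With Step 3 and \eqref{eq:leray}, this proves $H^d_c(U,\cL)\in\cT_w$.
\end{proof}

\subsection{Periods and motives}

Membership in $\cT$ controls periods together with their weight, and without inverting $2\pi i$. The proof uses the description of the Galois action on paths from \cite[\S5]{DG05}.

\begin{lemma}\label{lem:numbers}
If $M\in\cT$ is effective with weights at most $2m$, then its periods lie in $\sum_{p\le m}k\cdot\cZ_p(\sC)$.
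\end{lemma}

\begin{proof}
Put $\omega_p(M)=\mathrm{Hom}(\Q(-p),\gr^W_{2p}M)$ and $\omega=\bigoplus_p\omega_p$. The Hodge filtration splits the weight filtration, so $M_{\mathrm{dR}}=\omega(M)\otimes k$. Choose on $\cT$ a tensor isomorphism between the Betti realization and $\omega$ that respects $W$ and is the canonical one on graded pieces. It exists because such isomorphisms form a torsor under a pro-unipotent group over $\Q$. The comparison isomorphism then becomes $\tau\circ u$. Here $\tau$ multiplies $\omega_q$ by $(2\pi i)^q$, and $u$ is a tensor automorphism of $\omega\otimes\CC$ such that $u-1$ lowers the degree.

We claim that the entries of $u$ from $\omega_p$ to $\omega_q$ lie in $\cZ_{p-q}(\sC)$. This property is stable under sums, tensor products and subquotients. By unipotence it holds for $u$ if and only if it holds for $u^{-1}$, so it is also stable under duals. It therefore suffices to check it on the completed path algebras between standard base points $a,b$ of $\PP^1\setminus\Sigma$.

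Under $\omega$, these are all identified with
\[
\Q\langle\langle e_c\mid c\in\Sigma\rangle\rangle\Big/\Bigl(\sum_ce_c\Bigr).
\]
Write $1_{ab}$ for the element corresponding to $1$. The pairing of $u^{-1}(1_{ab})$ with a word of length $p$ in logarithmic forms is the period of that word against a rational Betti class. It thus lies in $\cZ_p(\sC)$. Moreover, $u^{-1}$ respects composition, and it fixes the local monodromy $e_c$ at any base point over $c$. Every monomial is a composite of such local monodromies and of elements $1_{ab}$. This proves the claim.

As $M$ is effective, only $q\ge0$ occurs. The periods of a vector in $\omega_p(M)$ therefore lie in $\sum_{q\ge0}(2\pi i)^q\cZ_{p-q}(\sC)\subseteq\cZ_p(\sC)$.
\end{proof}

\begin{theorem}\label{thm:periods}
Let $\overline Y$ be any De Concini--Procesi compactification of $Y$, and let $A,B$ be unions of its boundary divisors. Suppose that the hypothesis of Theorem~\ref{thm:sheaves} holds for some $w\ge\min(n,l)$. Then $M^n(A,B)\in\cT$, and its periods lie in
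\[
\sum_{p\le\min(n,l)}k\cdot\cZ_p(\sC).
\]
If $k$ is a number field, the motive $M^n(A,B)$ lies in the Tannakian subcategory of $\MT(k)$ generated by $\Q(1)$ and the motivic torsors of paths between standard base points of $\PP^1\setminus\Sigma$, for $\Sigma\in\sC$.

The hypothesis is satisfied in the situations of Theorems~\ref{intro:all} and~\ref{intro:minors}.
\end{theorem}

\begin{proof}
Let $\rho\colon\widetilde Y\to\overline Y$ be the natural map. It is a proper birational morphism of smooth varieties, so $\Q$ is a direct summand of $R\rho_*\Q$. By the projection formula, pullback embeds $M^n(A,B)$ in $H^n(\Omega,\F)$. Here $\Omega=\widetilde Y\setminus\rho^{-1}A$, and $\F$ is the constant sheaf on $\Omega\setminus\rho^{-1}B$ extended by zero. This sheaf is good, so $M^n(A,B)\in\cT_w$ by Theorem~\ref{thm:sheaves}. The weights of $M^n(A,B)$ lie between $0$ and $2\min(n,l)$. Hence it lies in $\cT$, and Lemma~\ref{lem:numbers} applies.

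Over a number field, the Hodge realization of $\MT(k)$, taken with all complex embeddings, is fully faithful and its image is stable under subobjects \cite[Proposition 2.14]{DG05}. This gives the motivic statement.

It remains to check the hypothesis. In Theorem~\ref{intro:all}, condition (b) holds by construction, and the only pencil in a one-dimensional minor gives back that minor. Now let $\sC$ consist of the one-dimensional minors. A minor with a modular flat of rank two satisfies (b). Every minor of a supersolvable arrangement is supersolvable \cite{Sta72}, and so has such a flat if its dimension is positive. By Lemma~\ref{lem:Q}, a reducible or Koszul minor satisfies (a) with $w=\infty$, and every minor of dimension at least two satisfies (a) with $w=2$. This covers the three cases of Theorem~\ref{intro:minors}.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:Q}, in Theorem~\ref{intro:all} it is enough to take the one-dimensional minors together with pencils in the irreducible minors of dimension less than $\min(n,l)$. We also note that case (2) of Theorem~\ref{intro:minors} is wider than case (1), since there are Koszul arrangements of rank three that are not supersolvable \cite{LLM26}.
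\end{remark}

\subsection{Polylogarithmic integrands}

The precise form of Tosi's theorem \cite[\S2.6]{Tos26} allows generalized polylogarithms in the integrand. We now obtain the same extension.

Fix a corner $s$ and put $\cL=W_{2m}\cP_s$ on $Y$. Let $F$ be an algebraic $l$-form with values in $\cL_{\mathrm{dR}}$. In other words, $F$ is a combination of algebraic forms on $Y$ whose coefficients are iterated integrals of length at most $m$, based at $s$.

Let $\Delta\subseteq\overline Y(\CC)$ be a compact oriented submanifold with corners, of real dimension $l$, with interior in $Y$. We assume that the local equations of the boundary divisors restrict to those of the faces of $\Delta$, up to nowhere vanishing smooth factors. We also assume given a lift of the interior to the universal cover of $Y(\CC)$ based at $s$. This fixes a branch of $F$.

\begin{proposition}
Suppose that the hypothesis of Theorem~\ref{thm:sheaves} holds for some $w\ge l+m$. Suppose also that, near each point of $\Delta$, the branch of $F$ is a polynomial in the logarithms of the local boundary equations, with holomorphic forms as coefficients. Then
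\[
\int_\Delta F\in\sum_{p\le l+m}k\cdot\cZ_p(\sC).
\]
\end{proposition}

\begin{proof}
Choose a monomial $f$ of degree zero in the forms that has non-zero order along every boundary divisor. This is possible because none of these finitely many orders vanishes on all monomials. The pro-sheaf
\[
\mathcal K=\varprojlim_q\ \Sym^qK(f)(q)
\]
has de Rham realization $\mathcal O_Y[[\varepsilon]]f^\varepsilon$, where $\varepsilon$ has weight $-2$. Let $T$ be the monodromy of $\cL\otimes\mathcal K$ around any boundary divisor. Then $T-1$ becomes invertible once $\varepsilon$ is inverted. As in \cite{Bei87}, it follows that
\[
H^l_c(Y,\cL\otimes\mathcal K)\longrightarrow H^l(Y,\cL\otimes\mathcal K)
\]
becomes an isomorphism as well. The target has weights at most $2(l+m)$. By strictness, for some $q$ the class of $\varepsilon^qFf^\varepsilon$ lifts to a de Rham class $\eta$ of weight at most $2(l+m-q)$.

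The interior of $\Delta$, with its lift, is a locally finite twisted cycle. Over $\CC((\varepsilon))$ it is homologous to its regularization \cite[\S3.2]{AK11}. This compact cycle is obtained by cutting off a $\delta$-neighborhood of the boundary and attaching tubes of radius $\delta$ around the faces. The coefficient of a tube is obtained from the given branch by applying the relevant local operators $(T-1)^{-1}$. The integral of $Ff^\varepsilon$ over this cycle does not depend on $\delta$. By the assumption on $F$, the tubes contribute $O(\delta|\log\delta|^c)$, for some $c$, to each coefficient in $\varepsilon$. Letting $\delta\to0$ gives
\[
\langle\Delta,\eta\rangle=\varepsilon^q\int_\Delta Ff^\varepsilon\qquad\text{in }\CC[[\varepsilon]].
\]

Taking the coefficient of $\varepsilon^q$ sends $\varepsilon^af^\varepsilon$ to $(\log f)^{q-a}/(q-a)!$ for $a\le q$. This is the rational Betti functional on $\Sym^qK(f)$ defined by the branch of $\log f$. Hence $\int_\Delta F$ is a period of
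\[
W_{2(l+m)}H^l_c(Y,\cL\otimes\Sym^qK(f)).
\]
This object is effective, and lies in $\cT$ by Lemma~\ref{lem:paths} and Theorem~\ref{thm:sheaves}. We conclude by Lemma~\ref{lem:numbers}.
\end{proof}

\subsection{Arrangements in general position}\label{sec:generic}

Let $l\ge3$. Let $G$ be the variety of tuples $(y_1,\dots,y_{2l+2})$ of linear forms in $l+1$ variables whose determinants $p_I$, for $\#I=l+1$, are all non-zero. For such an arrangement, the minimal compactification is $\PP^l$. Let $A$ be the union of the first $l+1$ hyperplanes and $B$ the union of the others. On a small open ball $G_0\subseteq G(\R)$, the divisor $B$ bounds a real simplex $\Delta$ disjoint from $A$. The Aomoto polylogarithm
\[
\Lambda=\int_\Delta d\log\frac{y_2}{y_1}\wedge\dots\wedge d\log\frac{y_{l+1}}{y_1}
\]
is a period of $M^l(A,B)$. Being contractible, $\Delta$ is admissible in the sense of \cite{Tos26}. For a point $x$ of $G$, let $\sC_x$ be the family of one-dimensional minors of the corresponding arrangement.

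\begin{theorem}\label{thm:generic}
\leavevmode
\begin{enumerate}
\item For almost every $x\in G_0$, the number $\Lambda(x)$ is transcendental over the field generated by $k=\Q(x)$, the logarithms of all elements of $k^\times$ and all the $\cZ_p(\sC_x)$.
\item There is $x\in G(\Q)$ for which the motive $M^l(A,B)$ does not belong to the Tannakian category generated by all Kummer motives and the motivic fundamental groupoids of $\PP^1\setminus\Sigma$, for $\Sigma\in\sC_x$.
\end{enumerate}
\end{theorem}

We first prove the analogue for functions, by means of a derivation. Take finitely many pairwise non-proportional irreducible polynomials $g_\alpha$ on $G_\CC$, including the $p_I$. Let $\mathcal R$ be the $\CC$-algebra of germs, at some point, of homotopy invariant iterated integrals of the forms $d\log g_\alpha$.

Elements of $\mathcal R$ that are linearly independent over $\CC$ remain so over $\CC(G)$. Indeed, on a general line the $g_\alpha$ have disjoint zeros, and hyperlogarithms are linearly independent over the rational functions \cite{DDMS11}. Hence every $\varphi\in\mathcal R$ has a unique expansion
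\[
d\varphi=\sum_\alpha(\partial_\alpha\varphi)\,d\log g_\alpha,\qquad\partial_\alpha\varphi\in\mathcal R.
\]
The $\partial_\alpha$ are derivations, and they extend $\CC(G)$-linearly to the field generated by $\CC(G)$ and $\mathcal R$. We write $\partial_I$ for the one attached to $p_I$.

Put $J=\{4,\dots,l+2\}$ and $(a,b,c,e)=(2,3,l+3,l+4)$, and abbreviate $\partial_{J\cup\{i,j\}}$ to $\partial_{ij}$. Define the derivation
\[
\xi=[[\partial_{ab},\partial_{bc}],\partial_{ce}]+[[\partial_{bc},\partial_{ac}],\partial_{ae}]+[[\partial_{ac},\partial_{ab}],\partial_{be}].
\]

\begin{lemma}\label{lem:xi}
The derivation $\xi$ kills the $\log g_\alpha$ and all regularized iterated integrals on one-dimensional minors. On the other hand, $\Lambda\in\mathcal R$, and for $I_r=\{r+1,\dots,r+l+1\}$ we have
\[
\partial_{I_l}\cdots\partial_{I_4}\,\xi\Lambda=\pm1,
\]
where the product of operators is empty if $l=3$.
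\end{lemma}

\begin{proof}
Any product of two of the derivations kills $\log g_\alpha$.

A one-dimensional minor with more than two points is the restriction to the line cut out by a set $J'$ of $l-1$ hyperplanes. Let $z_i$, for $i\notin J'$, be its points. Its cross-ratios are, up to sign, the same monomials in the $p_{J'\cup\{i,j\}}$ as in the $z_i-z_j$. Consider the algebra generated by its regularized iterated integrals. The differential of an element is a sum of terms $\varphi\,d\log r$, with $\varphi$ an element of lower weight and $r$ a cross-ratio \cite[\S2]{Gon01}. So this algebra lies in $\mathcal R$, is stable under all $\partial_I$, and is killed by $\partial_I$ unless $I\supseteq J'$.

Each of the three terms of $\xi$ involves two index sets whose intersection is $J$. Hence $\xi$ kills this algebra if $J'\ne J$. If $J'=J$, then $\partial_{ij}$ extracts the coefficient of $d\log(z_i-z_j)$. The identity $d^2=0$ on the configuration space of the $z_i$ gives the infinitesimal braid relations
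\[
[\partial_{ij},\partial_{ih}+\partial_{jh}]=0,\qquad[\partial_{ij},\partial_{hh'}]=0
\]
for distinct indices. The three inner commutators in $\xi$ are therefore equal to one operator $\theta$, and
\[
\xi=[\theta,\partial_{ae}+\partial_{be}+\partial_{ce}].
\]
This is zero, because the sum commutes with each of $\partial_{ab}$, $\partial_{bc}$ and $\partial_{ac}$.

We turn to $\Lambda$. Its differential is
\begin{equation}\label{eq:aomoto}
d\Lambda=\sum_{i\le l+1<j}\pm\Lambda_{ij}\;d\log p_{(I_0\setminus\{i\})\cup\{j\}},
\end{equation}
where $\Lambda_{ij}$ is the Aomoto polylogarithm, on the hyperplane $y_j=0$, of the forms other than $y_i$ and $y_j$. See \cite[\S2.1]{Gon13}, where the formula is written in terms of vertices, and \cite[\S3]{CGR19}. A factor common to all the determinants drops out of \eqref{eq:aomoto}, since rescaling $y_j$ does not change $\Lambda$. On the hyperplane $y_j=0$ we may thus use the determinants $p_I$ with $j\in I$, and iterate. This shows that $\Lambda\in\mathcal R$ and $\partial_{I_l}\cdots\partial_{I_1}\Lambda=\pm1$.

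Call the number of elements of $I$ greater than $l+1$ its \emph{level}. The iteration also shows that $\partial_{I''}\partial_{I'}\partial_I\Lambda=0$ unless $I,I',I''$ have levels $1,2,3$. In $\xi$, the operator $\partial_{ab}$ has level one, $\partial_{ce}$ has level three, and the others have level two. Hence
\[
\xi\Lambda=\partial_{ce}\partial_{bc}\partial_{ab}\Lambda=\partial_{I_3}\partial_{I_2}\partial_{I_1}\Lambda,
\]
which proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
In characteristic zero, an element algebraic over the constants of a derivation is itself a constant. By Lemma~\ref{lem:xi}, the function $\Lambda$ is therefore transcendental over the field generated by $\CC(G)$, the iterated integrals on the one-dimensional minors and any finite set of logarithms of rational functions.

Let $x\in G_0$ have algebraically independent coordinates. A non-trivial algebraic relation for $\Lambda(x)$ over the field in (1) is the value at $x$ of an expression $\sum_iR_i\Lambda^i$. Here the $R_i$ are not all zero, and are polynomials over $\Q(G)$ in $2\pi i$, in branches of logarithms of elements of $\Q(G)^\times$ and in iterated integrals on the minors. Such an expression is holomorphic on a ball with rational center and radius containing $x$, and it is not identically zero by the above. There are only countably many such pairs of a ball and an expression. The real zeros of each form a set of measure zero. This proves (1).

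For (2), choose distinct large primes $\ell_I$. By the Chinese remainder theorem, there is an integral point $x$ such that $\ell_I$ divides $p_{I'}(x)$ if and only if $I=I'$. The numbers $p_I(x)$ are then non-zero and linearly independent in $\Q^\times\otimes\Q$.

Let $\mathcal H$ be the graded Hopf algebra of framed mixed Tate motives over $\Q$, so that $\mathcal H_1=\Q^\times\otimes\Q$. Choose linear forms on $\mathcal H_1$ dual to the $p_I(x)$. Composing them with the component $\mathcal H_n\to\mathcal H_{n-1}\otimes\mathcal H_1$ of the coproduct gives derivations $\partial_I$ of $\mathcal H$. On motivic iterated integrals and on Aomoto motives, this component is given by the same formulas as the differential, with $p_I(x)$ in place of $d\log p_I$; see \cite[Theorem 1.2]{Gon05} and \cite[\S2.1]{Gon13}. On an arbitrary element of $\mathcal H_1$, the $\partial_I$ take the same values as on some rational combination of the $p_I(x)$.

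By Lemma~\ref{lem:xi}, the linear form $\partial_{I_l}\cdots\partial_{I_4}\xi\colon\mathcal H_l\to\Q$ thus kills every product of weight $l$ of logarithms and motivic iterated integrals on the minors. Such products, in all weights, span the Hopf algebra of the category in (2). The linear form takes the value $\pm1$ on $M^l(A,B)$ with its natural framing, so this motive is not in that category.
\end{proof}

\end{document}
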